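\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Cascades of Dissipation-Controlled Reversals of the Non-Hermitian Skin Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-particle loss can push bound bosons to one edge of a reciprocal lattice with magnetic flux. Numerical work on pairs and triples has found that stronger loss reverses this non-Hermitian skin effect once. We show that the same lattice supports a cascade of reversals. For every particle number $N$, we first prove that at strong coupling all but at most $N+1$ states of the less lossy bound band are exponentially localized at an edge selected by an explicit polynomial. The proof applies to the full many-body Hamiltonian and is uniform in the lattice length. We then prove that the largest number of reversals produced by raising the loss rate alone lies between $cN^2/\ln N$ and $N^2+N-3$, with $c>0$ a constant. The cascade arises from resonances between the decay rates of the bound cluster and of its virtual fragments. For doublons the phase boundary is a cubic, which allows exactly up to three reversals. Doublons also reverse without any elastic interaction and, once a sublattice offset is added, under spatially uniform loss.
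\end{abstract}

\maketitle

\textit{Introduction}.---The non-Hermitian skin effect (NHSE) is the accumulation of bulk eigenstates at an open boundary \cite{Yao,Okuma}. Its simplest source is nonreciprocal hopping \cite{HN}, but onsite loss combined with a gauge flux also produces it \cite{Switch,Yi,Liang}. Its direction can be reversed by coupling nonreciprocal chains \cite{Teo}.

Interactions supply further mechanisms. These include dynamical gauge fields \cite{Faugno}, occupation-dependent pumping \cite{Qin}, reservoirs engineered for bound pairs \cite{Brighi}, and two-body loss on one orbital of a fermionic chain \cite{Hamanaka}. For bound anyons with one-body loss, the skin direction oscillates with the statistical angle, and does so faster for larger clusters \cite{Anyon}.

The closest earlier work is by Li, Cai, Liu, and Nori \cite{Li}. They introduced a triangular Bose-Hubbard chain with flux and staggered two-particle loss. For two and three bosons, they found numerically that one bound band moves to the opposite edge as the loss grows, and they explained the two-boson case by third-order perturbation theory. They concluded from their phase diagrams that reversal needs both an elastic interaction and a staggering of the loss. This leaves a basic question: where, and how many times, can dissipation alone reverse the NHSE of $N$ bound particles?

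In this work, we answer this question at strong coupling. We prove a localization criterion for every $N$ and solve it for doublons, where it gives up to three reversals. We then show that the largest number of reversals is $N^{2-o(1)}$. We know of no earlier result in which the number of reversals under a single loss rate grows with the particle number. All results below are analytical.

\textit{Model}.---We take an open chain of $L=2M-1$ sites with $\hat H=\hat H_0-\hat T$, where
\begin{align}
\hat T&=\sum_{j=1}^{L-1} t\,\hat a^\dagger_{j+1}\hat a_j+\sum_{x=1}^{M-1}t'e^{-i\phi}\hat a^\dagger_{2x+1}\hat a_{2x-1}+\text{H.c.},\nonumber\\
\hat H_0&=-\sum_j\Big[U+\frac i2\big(\kappa+(-1)^j\delta\big)\Big]\hat n_j(\hat n_j-1)\nonumber\\
&\quad+\Delta\sum_{j\ \rm even}\hat n_j .\label{H}
\end{align}
Here $t,t'>0$, the flux satisfies $0<\phi<\pi$, and the two-particle loss rates are $\kappa\pm\delta$ with $\kappa>\delta\ge0$. The operator $\hat H$ generates the evolution conditioned on no loss event. For $\Delta=0$ it is the model of Ref.~\cite{Li}. The real offset $\Delta$ is needed only for our result on uniform loss.

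Fix $N\ge2$ and write
\begin{equation}
y=\kappa-\delta,\quad u=2U+iy,\quad s=t^2/t',\quad \epsilon=t'/t .
\end{equation}
Strong coupling means $\epsilon\to0$ with $U,\kappa,\delta,\Delta,\phi,s$ fixed, so that $t=\epsilon s$ and $t'=\epsilon^2s$. In this limit a direct hop between odd sites competes on equal terms with two hops through an even site.

We study the band that reverses in Ref.~\cite{Li}. It grows out of the $M$ clusters $\ket{x}=(\hat a^\dagger_{2x-1})^N\ket0/\sqrt{N!}$, which have energy $E_0=-uN(N-1)/2$. We call the band \emph{isolated} if no other Fock state has $\hat H_0$-energy $E_0$. This holds for all $\kappa$ when $U,\delta>0$ and $\Delta=0$.

\textit{Skin Direction of Bound Clusters}.---Let $(l,m,r)$ be the occupations of three consecutive sites (odd, even, odd), with $l+m+r=N$. Measured from $E_0$, this configuration has energy
\begin{equation}
D(l,m,r)=u(lm+mr+lr)-i\delta\, m(m-1)+\Delta m .\label{D}
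\end{equation}
A \emph{path} is a sequence of rightward single-boson hops from $(N,0,0)$ to $(0,0,N)$. Define
\begin{equation}
J_R=\sum_{\rm paths}\frac{\prod_{\rm hops}(\text{matrix element of }\hat T)}{\prod_{\rm intermediate\ states}D},\label{J}
\end{equation}
and let $J_L$ be the same sum with $\phi\to-\phi$. Every path is of order $\epsilon^{2N}$. The exponent
\begin{equation}
\gamma_N=\tfrac12\ln|J_R/J_L|
\end{equation}
is therefore independent of $\epsilon$. We allow $\gamma_N=\pm\infty$.

\begin{theorem}\label{T1}
Let the band be isolated and $|J_R|\ne|J_L|$. If $N\ge4$, assume also that $(N-1)u+\Delta\ne-se^{\pm i\phi}$. For each $0<\gamma<|\gamma_N|$ there are $\epsilon_0,L_0,C$ such that the following holds for all $\epsilon<\epsilon_0$ and $L\ge L_0$. The band of $\hat H$ has $M$ eigenvalues, counted with multiplicity. For all but at most $2\lceil N/2\rceil$ of them, every normalized right eigenvector obeys
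\begin{equation}
\langle\hat n_j\rangle\le C\times\begin{cases}e^{-\gamma(L-j)},&\gamma_N>0,\\ e^{-\gamma(j-1)},&\gamma_N<0.\end{cases}\label{skin}
\end{equation}
\end{theorem}

The proof is in Secs.~I and II of the Supplemental Material (SM). The extra assumption excludes at most one value of $\kappa$. The exceptional states come from interaction-induced edge potentials, which are known from Hermitian chains \cite{Pinto} and appear as two Tamm-Shockley doublons in Ref.~\cite{Li}. Because $\epsilon_0$ does not depend on $L$, a sign change of $\gamma_N$ is a reversal of the NHSE in arbitrarily long chains.

\textit{Manipulating the NHSE of Doublons}.---For $N=2$ the sum (\ref{J}) gives the whole strong-coupling phase diagram (see End Matter).

\begin{theorem}\label{T2}
Let $N=2$. In (a)--(c), let $\Delta=0$, $\delta>0$, and $U\ge0$.

(a) The exponent $\gamma_2$ has the sign of the cubic
\begin{align}
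F(y)={}&(4U^2+y^2)\Big[3y-\frac{s(3s+4U\cos\phi)}{\delta}\Big]\nonumber\\
&+s(3s+8U\cos\phi)\,y .\label{cubic}
\end{align}

(b) Let $\phi=\pi/2$. For any $0<y_1<y_2<y_3$ there are $U,\delta,s>0$ for which the band reverses exactly at $\kappa=\delta+y_1,\ \delta+y_2,\ \delta+y_3$.

(c) At $U=0$ the band reverses twice if $s>2\delta$, and never otherwise. If also $\phi=\pi/2$, then
\begin{equation}
\Big|\frac{J_R}{J_L}\Big|=\Big|\frac{Y+3s}{Y-3s}\Big|,\qquad Y=y+\frac{s^2}{y}-\frac{s^2}{\delta}.\label{oneway}
\end{equation}

(d) For uniform loss, $\delta=0$, with $\Delta\neq0$ and $\phi=\pi/2$, the exponent $\gamma_2$ has the sign of
\begin{equation}
3\kappa^2+s^2+(2U+\Delta)(6U+\Delta).\label{uniform}
\end{equation}
\end{theorem}

As an example of (b), take $U=1/2$, $\delta=5/3$, and $s=\sqrt{10}$. The doublons move left, right, left, and right again, with reversals at $\kappa=8/3$, $11/3$, and $14/3$.

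Part (c) shows that the elastic interaction is dispensable. For $s>5\delta$, one sweep of $\kappa$ passes through both $J_L=0$ and $J_R=0$. At these points the leading tunneling is one-way, and Eq.~(\ref{skin}) holds for any prescribed $\gamma$ once $\epsilon$ is small enough. Part (d) shows that a Hermitian offset can replace the staggering. For $\Delta=-4U$ and $2U>s$, uniform loss reverses the band at $\kappa^2=(4U^2-s^2)/3$.

Reference~\cite{Li} uses $(U,t,\delta)=(6,2,2)t'$ and $\phi=\pi/2$. In units of $t'$, this gives $F/3=(144+y^2)(y-8)+16y$, whose only real root is at $\kappa\approx9.4$. Since $\epsilon=1/2$ there, this is a leading-order estimate. It agrees with the left localization at $\kappa=4$ and the right localization at $\kappa=16$ reported in that work. These parameters also have $s=2\delta$ exactly, which is the borderline case of (c). This is consistent with the absence of a reversal at $U=0$ in their phase diagram.

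\textit{Cascades in Higher-Excitation Subspaces}.---From now on $\Delta=0$. Let $\mathcal R_N$ be the largest number of sign changes of $\gamma_N$ as $\kappa$ increases from $\delta$ to $\infty$. The maximum is over $\phi$ and $U,\delta,s>0$, all held fixed during the sweep.

\begin{theorem}\label{T3}
(a) Let $N\ge2$ and $U,s>0$. Suppose that $\phi\le\pi/N$, or that $s/U$ is large enough. For all small $\delta>0$, we have $\gamma_N<0$ for $\kappa$ near $\delta$ and $\gamma_N>0$ for large $\kappa$.

(b) $\mathcal R_2=3$, and $\mathcal R_N\ge2\lfloor(N-1)/2\rfloor$ for all $N$.

(c) There is a constant $c>0$ such that, for all $N\ge2$,
\begin{equation}
c\,\frac{N^2}{\ln N}\le\mathcal R_N\le N^2+N-3 .\label{main}
\end{equation}
\end{theorem}

Part (a) extends the reversal of Ref.~\cite{Li} to every $N$. Part (c) is our main result. Together with Theorem~\ref{T1}, it gives a fixed lattice and $\mathcal R_N+1$ increasing loss rates at which the bulk states of one band occupy the two edges alternately. The band stays isolated during the whole sweep.

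\textit{Decay-Rate Resonances}.---To expose the mechanism, put $\sigma=i\delta/u$ and $\zeta=s/u$. Then $D=u\,d$, with
\begin{equation}
d(m,r)=r(N-m-r)+m(N-m)-\sigma m(m-1).\label{d}
\end{equation}
A path on which $k$ bosons pass through the even site has $2k$ hops $t$ and $N-k$ hops $t'$. Hence
\begin{align}
J_{R,L}&=(t'e^{\mp i\phi})^Nu^{1-N}Q(\zeta e^{\pm i\phi}),\nonumber\\
Q(z)&=\sum_{k=0}^Nq_k(\sigma)z^k .\label{Q}
\end{align}
Here $q_k$ is the sum over such paths of the Bose factors divided by $\prod d$. It is a real rational function of $\sigma$, and $q_0,q_1$ are positive constants. The sign of $\gamma_N$ is that of
\begin{equation}
\mathcal A=|Q(\zeta e^{i\phi})|^2-|Q(\zeta e^{-i\phi})|^2 .\label{A}
\end{equation}

For small $s$, the terms $k=0,1$ normally dominate and send the cluster to the right. When $U$ is also small, however, the denominator of the fragment $(l,m,r)$ nearly vanishes at
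\begin{equation}
\kappa=\delta\Big[1+\frac{m(m-1)}{lr+m(N-m)}\Big],\qquad 2\le m<N.\label{res}
\end{equation}
At this loss rate the fragment decays exactly as fast as the intact cluster. Paths through the fragment are then enhanced. They carry the relative phase $m\phi$ and can open a window of leftward localization, which contributes two reversals.

There are of order $N^2$ such fragments, but counting them does not prove Eq.~(\ref{main}). The paths into a fragment have mixed signs and could cancel, and different resonances could coincide. In Secs.~III and IV of the SM we exclude both possibilities for a large family with $m$ prime. This restriction is the origin of the factor $\ln N$.

\textit{Conclusion}.---In a reciprocal Bose-Hubbard chain, a single loss rate can reverse the NHSE of $N$ bound bosons $N^{2-o(1)}$ times, and at strong coupling the exponent $2$ is optimal. Doublons reverse up to three times, and they can do so twice with a purely dissipative interaction.

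Our results concern the odd-site band of the one-dimensional chain; we have not treated the two-dimensional lattice of Ref.~\cite{Li}. The threshold $\epsilon_0$ is not estimated, and the windows used in the proof of Eq.~(\ref{main}) are narrow. Small clusters are therefore the natural experimental target. Whether the logarithm in Eq.~(\ref{main}) can be removed remains open.

\section*{End Matter}

We repeatedly use the identity
\begin{align}
&\Big|\sum_ka_ke^{ik\phi}\Big|^2-\Big|\sum_ka_ke^{-ik\phi}\Big|^2\nonumber\\
&\qquad=-4\sum_{j<k}{\rm Im}(\bar a_ja_k)\sin[(k-j)\phi].\label{id}
\end{align}

\textit{Doublon amplitudes (Theorem~\ref{T2})}.---Put $w=u+\Delta$. The intermediate states $110$, $011$, $101$, and $020$ have $D=w$, $w$, $u$, and $2(\Delta-i\delta)$. One path uses two direct hops, three paths use one, and two paths use none. In that order, they give
\begin{align}
J_R={}&\frac{2t'^2e^{-2i\phi}}{u}+2t^2t'e^{-i\phi}\Big(\frac{2}{uw}+\frac1{w^2}\Big)\nonumber\\
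&+\frac{2t^4}{w^2}\Big(\frac1u+\frac1{\Delta-i\delta}\Big).\label{J2}
\end{align}
For $\Delta=0$, the first two terms are the amplitude found in Ref.~\cite{Li}. The third is of the same order in $\epsilon$.

For $\Delta=0$, we apply Eq.~(\ref{id}) with $(a_0,a_1,a_2)=(u^2,\,3su,\,s^2+is^2u/\delta)$. We have
\begin{align*}
{\rm Im}\,\bar a_0a_1&=-3s|u|^2y,\\
{\rm Im}\,\bar a_1a_2&=3s^3(|u|^2/\delta-y),\\
{\rm Im}\,\bar a_0a_2&=2Us^2(|u|^2/\delta-2y).
\end{align*}
The right side of Eq.~(\ref{id}) is then $4sF(y)\sin\phi$, which proves (a).

At $\phi=\pi/2$,
\[
F/3=y^3-(s^2/\delta)y^2+(4U^2+s^2)y-4U^2s^2/\delta .
\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $y_1,y_2,y_3$. Since $e_1e_2>e_3$, we may choose $4U^2=e_3/e_1$, $s^2=e_2-e_3/e_1$, and $\delta=s^2/e_1$. This proves (b).

At $U=0$ we have $F=3y(y^2-s^2y/\delta+s^2)$. If also $\phi=\pi/2$, then $a_0\pm ia_1-a_2=-y(Y\pm3s)$. This proves (c).

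For $\delta=0$, Eq.~(\ref{J2}) gives $(a_0,a_1,a_2)=(w^2,\,s(3w-\Delta),\,s^2w/\Delta)$. At $\phi=\pi/2$, Eq.~(\ref{id}) equals $4s\kappa(3|w|^2-2\Delta\,{\rm Re}\,w+s^2)$, which proves (d). In all four cases the band is isolated, because $y>0$ and $\Delta-i\delta\ne0$.

\textit{One reversal for every $N$ (Theorem~\ref{T3}(a))}.---At $\sigma=0$, every intermediate $d$ is positive except $d(N,0)=-\sigma N(N-1)$. Hence $q_k(0)>0$ for $k<N$, and $q_N=-B/\sigma+O(1)$ with $B>0$. At $\kappa=\delta\to0$, the number $\zeta=s/2U$ is real, and Eq.~(\ref{id}) gives
\[
\mathcal A=-\frac{8BU}{\delta}\sum_{k<N}q_k(0)\zeta^{k+N}\sin[(N-k)\phi]+O(1).
\]
The sum is positive if $\phi\le\pi/N$ or if $\zeta$ is large. By continuity, $\mathcal A<0$ for $\kappa$ near $\delta$.

As $\kappa\to\infty$, we have $q_N\zeta^N=O(\kappa^{1-N})$. For $N\ge3$ this gives $\mathcal A=4q_0q_1(s/\kappa)\sin\phi+O(\kappa^{-2})>0$. For $N=2$, positivity follows from Eq.~(\ref{cubic}).

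\textit{Upper bound in Theorem~\ref{T3}(c)}.---There are $n_2=N(N-1)/2$ configurations with $m\ge2$. Multiply $Q(\zeta e^{\pm i\phi})$ by $u^N\prod_{m\ge2}D$, which is nonzero for $U,\delta>0$. A path visits each configuration at most once, so the result is a polynomial in $u$.

Each factor $D$ has degree one, except for the constant $D(0,N,0)$. A path contributing to $q_k$ thus gives degree $N-k+n_2-1$, or degree $n_2$ if it visits $(0,N,0)$. The top degree $N+n_2-1$ comes only from $k=0$, and its coefficient is independent of $\phi$. The difference of the squared moduli is therefore a real polynomial in $y$ of degree at most $2(N+n_2-1)-1=N^2+N-3$. For $N=2$ this bound is attained, by Theorem~\ref{T2}(b).

\clearpage\onecolumngrid
\setcounter{equation}{0}\setcounter{section}{0}\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{Supplemental Material}\end{center}

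\section{Effective Hamiltonian of clusters}

In Secs.~I and II, all constants are independent of $L$ and $\epsilon$, and we drop the hats.

\emph{Exact reduction.} We use Bloch's wave operator \cite{Bloch}. Let $P$ project onto the clusters $\ket x$, and let $R=(1-P)/(E_0-H_0)$. At fixed $N$, the operator $H_0$ takes finitely many values. Isolation therefore gives $\|R\|\le1/G$ with $G>0$ independent of $L$. Also $\|T\|\le2N(t+t')$.

If $\|T\|\le G/8$, the equation
\begin{equation}
\chi=-R(1-\chi)T(P+\chi),\qquad \chi=(1-P)\chi P,\label{fix}
\end{equation}
is a fixed-point equation for a contraction of the ball $\|\chi\|\le1$, with Lipschitz constant $1/2$. Put $\Omega=P+\chi$ and $H_{\rm eff}=E_0P-PT\Omega$. Equation~(\ref{fix}) says that $H\Omega=\Omega H_{\rm eff}$.

The $M$ eigenvalues of $H_{\rm eff}$ lie within $G/4$ of $E_0$. Since $H_0$ is normal, $H$ has exactly $M$ eigenvalues within $G/2$ of $E_0$; these form the band. Hence every right eigenvector in the band is $\psi=\Omega g$, where $g=P\psi$ is an eigenvector of $H_{\rm eff}$.

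\emph{Off-diagonal elements.} Replace $\epsilon$ by a complex variable $\alpha$ in the rightward hops and by $\beta$ in the leftward hops. Then $H_{\rm eff}$ is analytic and bounded on a polydisc $|\alpha|,|\beta|\le c_0$, uniformly in $L$. Iterating Eq.~(\ref{fix}) expresses its Taylor coefficients as sums over sequences of hops, with weights that depend only on the configurations visited. A sequence that meets no cluster between its endpoints contributes $-\prod(\text{hops})/\prod(\text{energies measured from }E_0)$.

The power of $\alpha$ or $\beta$ in a hop equals its length. Thus $\bra xH_{\rm eff}\ket{x'}$ contains only monomials $\alpha^a\beta^{a'}$ with $a-a'=2N(x-x')$. By Cauchy's estimate, their coefficients are at most $Cc_0^{-a-a'}$. For $|x-x'|=1$, the lowest monomial is the path sum (\ref{J}). Writing $J_{R,L}=\epsilon^{2N}j_{R,L}$, we obtain
\begin{equation}
\bra{x+1}H_{\rm eff}\ket x=-\epsilon^{2N}[j_R+O(\epsilon^2)],\quad
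\bra{x}H_{\rm eff}\ket{x+1}=-\epsilon^{2N}[j_L+O(\epsilon^2)],\quad
|\bra xH_{\rm eff}\ket{x'}|\le C(\epsilon/c_0)^{2N|x-x'|}.
\end{equation}

\emph{Diagonal elements.} Write $\bra xH_{\rm eff}\ket x=\sum_ah_a(x)\epsilon^{2a}$ and $j=2x-1$. At order $(\alpha\beta)^a$, no boson gets farther than $a$ sites from $j$. Therefore $h_a(x)$ equals its infinite-chain value $h_a$ if $a\le\min(j-1,L-j)$.

Near the left end, the first discrepancy can occur at $a=j$. The only missing sequences then carry one boson monotonically to site $0$ and back. With $D_1=(N-1)u$ and $D_2=D_1+\Delta$, their sum gives
\begin{equation}
h_j(x)-h_j=\frac{Ns^2}{D_2}\left[\frac{s^2(e^{i\phi}+s/D_2)(e^{-i\phi}+s/D_2)}{D_1^2}\right]^{x-1}.\label{edge}
\end{equation}
The same formula holds at the right end. Let $b=\lfloor N/2\rfloor$. By the assumptions of Theorem~\ref{T1}, Eq.~(\ref{edge}) is nonzero for $x\le b$.

Put $E_*=\sum_{a\le N}h_a\epsilon^{2a}$ and $S\ket x=\ket{x+1}$. We have shown that
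\begin{equation}
K\equiv\epsilon^{-2N}(E_*-H_{\rm eff})=j_RS+j_LS^\dagger+V+W,\label{K}
\end{equation}
with the following properties.
\begin{enumerate}
\item $V$ is diagonal. On the first $b$ and last $b$ cells, which we call outer cells, $|V_x|\ge c\epsilon^{-2}$.
\item $V_{b+1}=V_{M-b}=v$, where $v$ is independent of $\epsilon$ and vanishes for even $N$. On all remaining cells $V_x=0$.
\item For each fixed $\rho>0$, the matrix $\rho^{x'-x}W_{xx'}$ has norm $O(\epsilon^2)$.
\end{enumerate}

\section{Localization under open boundary conditions}

We now prove Theorem~\ref{T1}. Reflection exchanges $J_R$ and $J_L$, so we may assume $\gamma_N>0$. Choose $\rho=e^\gamma<\rho_1<\rho_2<e^{\gamma_N}$, with $|v|\ne|j_R|/\rho_1$.

For $i=1,2$, let $\mathcal E_i$ be the filled ellipse bounded by the curve $j_Re^{ik}/\rho_i+j_L\rho_ie^{-ik}$, $k\in[0,2\pi]$. Such ellipses are standard for tridiagonal Toeplitz matrices \cite{RT}. A point $\lambda$ lies in $\mathcal E_i$ exactly when both roots of
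\begin{equation}
\mu^2-\lambda\mu+j_Rj_L=0\label{mu}
\end{equation}
satisfy $|\mu|\le|j_R|/\rho_i$. In particular, $\mathcal E_2$ lies in the interior of $\mathcal E_1$.

\emph{Step 1: at most $2\lceil N/2\rceil$ eigenvalues of $K$ lie outside $\mathcal E_1$.} Apply the similarity $K_{xx'}\to\rho_2^{x'-x}K_{xx'}$. The hopping part becomes $j_RS/\rho_2+j_L\rho_2S^\dagger$. Let $K_1$ be its restriction to the $M'=M-2b$ inner cells. Since $\|S\|\le1$, the numerical range of $K_1$ lies in $\mathcal E_2$. Hence $(\lambda-K_1)^{-1}$ is uniformly bounded on and outside $\partial\mathcal E_1$.

Now add the potential $v$ on the two ends of $K_1$, and call the result $K_2$. Let $\mathcal G(\lambda)$ be the $2\times2$ block of $(\lambda-K_1)^{-1}$ on these ends. The eigenvalues of $K_2$ outside $\mathcal E_1$ are the zeros of $\det(1-v\mathcal G)$. Let $\mu_1,\mu_2$ be the roots of Eq.~(\ref{mu}), with $|\mu_1|>|\mu_2|$. Then
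\[
\det(\lambda-K_1)=\frac{\mu_1^{M'+1}-\mu_2^{M'+1}}{\mu_1-\mu_2},\qquad |\mu_1|\ge\frac{|j_R|}{\rho_1}>\frac{|j_R|}{\rho_2}>|j_L|\rho_2 .
\]
Cramer's rule shows that $\mathcal G$ tends to $\mu_1^{-1}$ times the identity as $M\to\infty$, uniformly on and outside $\partial\mathcal E_1$. The limiting determinant $(1-v/\mu_1)^2$ has no zero on $\partial\mathcal E_1$ and at most one double zero outside. By Rouch\'e's theorem, for large $M$ the matrix $K_2$ has at most two eigenvalues outside $\mathcal E_1$, and none if $v=0$. Its resolvent is uniformly bounded on $\partial\mathcal E_1$.

The block of outer cells has $2b$ eigenvalues outside $\mathcal E_1$, and its resolvent is $O(\epsilon^2)$ on $\partial\mathcal E_1$. Switch on continuously both $W$ and the hopping between outer and inner cells. The Schur complement on the inner cells remains $\lambda-K_2+O(\epsilon^2)$, so no eigenvalue crosses $\partial\mathcal E_1$. The number outside is thus at most $2b$ for even $N$ and $2b+2$ for odd $N$.

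\emph{Step 2: eigenvectors with $\lambda\in\mathcal E_1$ are localized on the right.} Let $Kg=\lambda g$. Put $\tilde g_x=\rho^{M-x}g_x$ and $\tilde W_{xx'}=\rho^{x'-x}W_{xx'}$. For $b+1\le x\le M-b-2$, row $x+1$ of the eigenvalue equation reads
\begin{equation}
(\mathcal B\tilde g)_x=-\frac{\rho}{j_R}(\tilde W\tilde g)_{x+1},\qquad
\mathcal B=\Big(1-\frac{\rho\mu_1}{j_R}S^\dagger\Big)\Big(1-\frac{\rho\mu_2}{j_R}S^\dagger\Big).
\end{equation}
On the last $b+2$ cells, $|(\mathcal B\tilde g)_x|\le C\|g\|$ trivially. The matrix $\mathcal B$ is triangular, and its restriction to $x>b$ has an inverse of norm at most $(1-\rho/\rho_1)^{-2}$. The part of $\tilde g$ on $x>b$ therefore has norm at most $C(\epsilon^2\|\tilde g\|+\|g\|)$.

For $x\le b$, row $x$ and the bound $|V_x|\ge c\epsilon^{-2}$ give $|\tilde g_x|\le C\epsilon^2\|\tilde g\|$. Adding the two estimates gives $\|\tilde g\|\le C\|g\|$ for small $\epsilon$.

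\emph{Step 3: return to the full wave function.} Let $\mathcal F=\rho^{(L-j_{\min})/2}$, where $j_{\min}$ is the leftmost occupied site of a Fock state. This operator commutes with $H_0$, and $\mathcal Fg=\tilde g$. One hop changes $j_{\min}$ by at most two, so $\|\mathcal FT\mathcal F^{-1}\|\le2\rho N(t+t')$. Iterating Eq.~(\ref{fix}) with $\mathcal FT\mathcal F^{-1}$ in place of $T$ gives $\|\mathcal F\Omega\mathcal F^{-1}\|\le2$ for small $\epsilon$. Hence
\[
\|\mathcal F\psi\|\le2\|\tilde g\|\le C\|g\|\le C\|\psi\|.
\]
Finally, $n_j\le N\rho^{-(L-j)}\mathcal F^2$ as diagonal operators. This proves Eq.~(\ref{skin}). \qed

\section{Decay-rate resonances}

Here $\Delta=0$. We first compute the strength of a resonance. Set $f_0(0)=1$, and define the other $f_k(j)$ by
\begin{equation}
d(k,j)f_k(j)=f_{k-1}(j)+f_k(j-1),\label{f}
\end{equation}
with $f=0$ at negative indices. Up to a positive Bose factor, $f_k(j)$ sums the partial paths that reach $(N-k-j,k,j)$ without any boson leaving the even site. Define the transform
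\begin{equation}
X_k(l,r)=\sum_{j=0}^{\min(l,r)}\frac{(-1)^jf_k(j)}{(l-j)!\,(r-j)!}=X_k(r,l),\label{X}
\end{equation}
again with $X=0$ at negative indices.

\begin{lemma}\label{L1}
Let $m\ge2$, $l>r\ge0$, $l+m+r=N$, and $\sigma_0=[lr+m(N-m)]/[m(m-1)]$. Suppose that no $d(k,j)$ with $2\le k<m$ vanishes at $\sigma_0$. Then $q_k$ is regular at $\sigma_0$ for $k<m$, and
\[
q_m=\frac{B\,X_{m-1}(l,r)^2}{(\sigma-\sigma_0)^2}+O\big(|\sigma-\sigma_0|^{-1}\big),\qquad B>0,
\]
where $X_{m-1}$ is evaluated at $\sigma_0$.
\end{lemma}

\begin{proof}
Paths in $q_k$ never have more than $k$ bosons on the even site, which gives the regularity. At $\sigma_0$ we have $d(m,i)=(i-r)(l-i)$. A double pole of $q_m$ therefore requires a path through both $(l,m,r)$ and $(r,m,l)$, and each of these has denominator $-m(m-1)(\sigma-\sigma_0)$.

Such a path has three parts. In the first part no boson leaves the even site. By Eq.~(\ref{f}), its total weight is a positive multiple of
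\[
f_{m-1}(r)+f_m(r-1)=\sum_{j=0}^rf_{m-1}(j)\prod_{i=j}^{r-1}\frac{-1}{(r-i)(l-i)}=(-1)^r(l-r)!\,X_{m-1}(l,r).
\]
The second part consists of direct hops, and its denominators are positive. The third part is the mirror image of the first, run backwards, and has the same weight.
\end{proof}

The transform obeys two identities:
\begin{align}
d(k,r)X_k(l,r)&=X_{k-1}(l,r)+(N-k-l-r)X_k(l,r-1),\label{rec}\\
X_k(l-1,r)-X_k(l,r-1)&=(l-r)X_k(l,r).\label{cont}
\end{align}
The second follows from $(l-j)-(r-j)=l-r$. For the first, insert Eq.~(\ref{f}) into $X_{k-1}$, shift the index in the term $f_k(j-1)$, and use
\[
d(k,j)+(l-j)(r-j)=d(k,r)-(N-k-l-r)(r-j).
\]
For $k=0$, Eq.~(\ref{rec}) gives
\begin{equation}
X_0(l,r)=\frac1{l!}\prod_{i=1}^r\frac{N-l-i}{i(N-i)}.\label{X0}
\end{equation}
Since $d(1,r)>0$, Eqs.~(\ref{rec}) and (\ref{X0}) show that
\begin{equation}
X_1(l,r)>0\qquad\text{for }l+r\le N-2 .\label{pos}
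\end{equation}
So no resonance with $m=2$ cancels. For larger $m$ the denominators have both signs, and we use arithmetic in place of positivity.

\begin{lemma}\label{L2}
Let $N$ be large, let $p\in[4N/5,9N/10]$ be prime, and put $n=N-p$. There are at least $n/6-3$ integers $1\le r\le n/3$ with the following properties, where $l=n-r$ and $\sigma_0=(lr+pn)/[p(p-1)]$.

(i) The only intermediate configurations with $d=0$ at $\sigma_0$ are $(l,p,r)$ and $(r,p,l)$.

(ii) $X_{p-1}(l,r)\ne0$ at $\sigma_0$.
\end{lemma}

\begin{proof}
Let $\nu(a)$ be the exponent of $p$ in a rational number $a$, and call $a$ a unit if $\nu(a)=0$. Since $0<l,r<p$, we have $\nu(\sigma_0)=-1$. As $N<2p$, it follows that
\begin{equation}
\nu(d(k,j))=-1\qquad\text{for }2\le k\le N,\ k\ne p,\,p+1 .\label{val}
\end{equation}

\emph{Coincidences.} Intermediate denominators with $k=0,1$ are positive. By Eq.~(\ref{val}), property (i) can fail only through $k=p+1$. This requires $\sigma_0p(p+1)$ to be an integer, and hence $p-1$ to divide $2(lr+pn)$. Replacing $r$ by $r+1$ changes this number by $2(n-2r-1)$, which lies strictly between $0$ and $p-1$. So (i) never fails for two consecutive values of $r$.

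\emph{The level $k=1$.} For $0\le j\le n-1$, the integer $d(1,j)$ lies in $(0,p^2)$, because it is at most $nN$. Also
\[
d(1,j)\equiv j(n-1-j)+n-1\pmod p .
\]
This has two consequences. First, $d(1,n-1-j)/d(1,j)$ is a unit, since its numerator and denominator are congruent and neither is divisible by $p^2$. Second, $p$ divides $d(1,j)$ for at most one $j\le n/3$, since $d(1,j)-d(1,j')\equiv(j-j')(n-1-j-j')$.

For $j\le n/3$, the numbers $f_0(j)=\prod_{i=1}^j[i(N-i)]^{-1}$ are units. Equations~(\ref{f}) and (\ref{X}) then give $\nu(X_1(l,j))\ge-1$. Moreover, Eq.~(\ref{X0}) gives $\nu(X_0(l',r'))\ge1$ whenever $l'+r'=n$ and $l',r'\ge1$.

Put $Z_j=d(1,j)X_1(n-1-j,j)$. Use Eq.~(\ref{rec}) with $k=1$ at $(n-2-j,\,j+1)$ and at $(j,\,n-1-j)$. Both equations contain the same term $pX_1(n-2-j,j)$. Subtracting them and using Eq.~(\ref{cont}) gives
\begin{equation}
Z_{j+1}=\frac{d(1,n-1-j)}{d(1,j)}\,Z_j+(n-2-2j)\,X_0(n-1-j,\,j+1).
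\end{equation}
The last term has $\nu\ge1$, and $Z_0=1/(n-1)!$ is a unit. So $Z_j$ is a unit for all $j\le n/3$.

Discard the at most two values of $r$ for which $p$ divides $d(1,r-1)\,d(1,r)$. For every other $r$, the number $X_1(l,r-1)=Z_{r-1}/d(1,r-1)$ is a unit. So is
\[
X_1(l,r)=\frac{X_0(l,r)+(p-1)X_1(l,r-1)}{d(1,r)} .
\]

\emph{The levels $2\le k\le p-1$.} We claim that
\[
\nu(X_k(l,j))\ge k-2\quad(j\le r-2),\qquad \nu(X_k(l,r-1))\ge k-1,\qquad \nu(X_k(l,r))=k-1 .
\]
We have just proved this for $k=1$. For $k\ge2$, use Eqs.~(\ref{rec}) and (\ref{val}) and induct on $k$, then on $j$. Division by $d(k,j)$ raises $\nu$ by one, which gives the two inequalities. At $j=r$, the first term on the right of Eq.~(\ref{rec}) has $\nu=k-2$ and the second has $\nu\ge k-1$. They cannot cancel, which gives the equality.

Taking $k=p-1$ proves (ii). At least $n/6-3$ values of $r$ survive both exclusions.
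\end{proof}

\section{Counting the reversals}

We now prove the lower bounds in Theorem~\ref{T3}. Set $\delta=1$, so that $\sigma=1/y$ at $U=0$. Call $y>0$ \emph{nonresonant} if no intermediate $d$ vanishes at $\sigma=1/y$. All but finitely many $y$ are nonresonant. At a fixed nonresonant $y$, Eq.~(\ref{id}) gives
\begin{equation}
\mathcal A=4q_0q_1\,(s/y)\sin\phi+o(s)>0\qquad\text{as }s,U\to0 .\label{bg}
\end{equation}
Given a finite set of resonances, fix nonresonant points below, between, and above them. Suppose that one choice of $\phi$ and of small $s,U>0$ makes $\mathcal A<0$ somewhere close to each resonance. Then each resonance contributes two sign changes.

\emph{The bound $cN^2/\ln N$.} Take all pairs $(p,r)$ supplied by Lemma~\ref{L2}. By property (i), their values of $\sigma_0$ are distinct. By the prime number theorem there are $(1+o(1))N/(10\ln N)$ admissible primes, and each supplies at least $N/60-3$ values of $r$.

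Set $\phi=\pi/2-\pi/N$ and, for the moment, $U=0$. Then
\[
\zeta e^{i\phi}=(s/y)\,e^{-i\pi/N},\qquad \zeta e^{-i\phi}=-(s/y)\,e^{i\pi/N}.
\]
Near a given resonance, choose $y$ so that $\sigma=\sigma_0+s^{p/2}$, and let $s\to0$. Terms with $1\le k<p$ in $Q$ vanish in the limit, because $q_k$ is regular. Terms with $k>p$ also vanish: by (i) their poles are at most double, so they are $O(s^{k-p})$. By Lemmas~\ref{L1} and \ref{L2}, $q_p(s/y)^p$ tends to some $B'>0$. Since $p$ is odd,
\begin{equation}
\mathcal A\to|q_0+B'e^{-i\pi p/N}|^2-|q_0-B'e^{i\pi p/N}|^2=4q_0B'\cos(\pi p/N)<0 .
\end{equation}

Fix $s$ so small that all these inequalities hold, together with Eq.~(\ref{bg}) at the separating points. We have finitely many strict inequalities, all at nonresonant values of $y$. By continuity they persist for small $U>0$. Hence $\mathcal R_N\ge(1-o(1))N^2/(300\ln N)$.

\emph{The bound $2\lfloor(N-1)/2\rfloor$.} Take $\phi=\pi/4$ and the $\lfloor(N-1)/2\rfloor$ distinct resonances with $m=2$ and $l>r\ge0$. By Lemma~\ref{L1} and Eq.~(\ref{pos}), $q_2$ has a double pole at each of them. Other configurations may resonate at the same $\sigma_0$. However, $d(m,\cdot)$ has at most two zeros for each $m$, so the pole of $q_k$ has order at most $2k-2$ for $k\ge1$.

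Let $y_0=1/\sigma_0$, and put $u=iy_0+s^{1/2}\omega$ with $\omega=\eta(1+i\tau)$ and $\eta>0$. Thus $2U=\eta s^{1/2}$. As $s\to0$,
\[
q_k\zeta^k=s\,[b_k\omega^{2-2k}+o(1)]\qquad(k\ge1),
\]
with constants $b_k$ and $b_2\ne0$. Equation~(\ref{id}) gives
\begin{equation}
\mathcal A=-4q_0s\;{\rm Im}\sum_{k\ge1}b_k\sin(k\phi)\,\omega^{2-2k}+o(s).
\end{equation}
The highest nonzero term in this sum has $k\ge2$. As $\tau$ ranges over the real line, the phase of that term sweeps an open interval of length at least $2\pi$. For each resonance, choose $\tau$ so that this term has positive imaginary part. Then choose one $\eta$ so small that the highest term dominates at every resonance, and finally take $s$ small. This makes $\mathcal A<0$ near every resonance, with a common $U>0$.

This completes Theorem~\ref{T3}(b). It also extends the lower bound in Eq.~(\ref{main}) to the finitely many remaining $N$, after decreasing $c$. \qed

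\end{document}
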